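# Lagrangian descriptors recover the attracting material curves of baroclinic wave transport models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport models of the rotating annulus have been compared with dye images through the gradient of the arclength Lagrangian descriptor. We give this comparison a proof. For two-dimensional incompressible flows that are either smooth and quasiperiodic, or spatially analytic and statistically stationary, almost every trajectory obeys a dichotomy. Either the gradient of the speed vanishes along the whole trajectory, or the running maximum of the descriptor gradient grows exactly at the Lyapunov rate. On chaotic trajectories of the second kind, the descriptor contours align exponentially with the attracting material curves and with the edges of dye filaments. For the kinematic baroclinic wave model, the exceptional trajectories have zero area, and the result holds for a set of integration times of density one. We also prove an explicit finite-time bound for aperiodic data. Finally, we derive the profile of the descriptor across the unstable manifold of a periodic trajectory and characterize when it is nontrivial.

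## I. INTRODUCTION

Baroclinic waves carry heat and tracers across the mid-latitude jets of the atmosphere. Their standard laboratory analogue is the differentially heated rotating annulus [1]. Dye and trajectory studies in rotating annuli show that a meandering jet can separate well-stirred regions while letting little fluid pass between them [2,3].

Agaoglou, García-Garrido, Harlander and Mancho [4] built three velocity models from annulus measurements. Two use empirical orthogonal functions (EOFs) of velocity and temperature, and the third is an analytic kinematic model. For each they computed the backward Lagrangian descriptor $M^{(b)}$ [5,6], the length of the path travelled by a parcel during the last $\tau$ seconds. Their main finding is that the ridges of $|\nabla M^{(b)}|$, read as attracting material curves, resemble the observed dye filaments. The evidence is visual, and the observation and integration times were selected for each model.

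This reading of the ridges has been justified only in part. Proofs exist for particular saddles, mostly with a modified integrand [6,7], and the general validity of the method has been disputed [8]. The closest general result is due to Farazmand [9]. He proved that a path-averaged scalar is nearly constant along a material curve that is assumed to shrink exponentially. This bounds the variation along the curve, but does not show that a ridge forms across it.

Exponential growth of descriptor differences underlies several chaos indicators, with heuristic and numerical support [10–12]. The recent theorems of [13] concern fluctuations of the average $M/\tau$ and do not address its gradient. Whether an observable inherits the Lyapunov exponents of a system is studied in [14,15]. Ahmad and Tanzi [15] show that it need not, and prove that it does for maps with diagonal Jacobian under a sublevel-set condition.

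The missing ingredient is a lower bound across the curve, and this paper supplies it. The main step is to show that, in an area-preserving planar flow, the speed cannot be constant along the stable directions of a chaotic region unless its gradient vanishes there. No genericity or uniform hyperbolicity is assumed.

Section II sets out the assumptions on the flow. Section III recalls the models of [4] and places them in this setting. Section IV contains three theorems, their proofs, and two examples that show their limits. Section V gives the conclusions.

## II. THE FLOW SETUP AND ASSUMPTIONS

Let $D\subset\mathbb R^2$ be a bounded connected open set with smooth boundary, such as a horizontal section of the annulus. The velocity $v(x,t)$ is divergence-free and tangent to $\partial D$. Together with its first two $x$-derivatives, it is bounded and continuous on $\bar D\times\mathbb R$. We write

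$$
f=|v|,\qquad q=|v|^2,\qquad L=\sup\|Dv\|.
$$

The speed $f$ is Lipschitz in $x$, and $|\nabla f|\le L$ wherever the gradient exists. Its level sets are called isotachs. We use $u^\perp=(-u_2,u_1)$ and $u\wedge w=u_1w_2-u_2w_1$.

A statistically steady experiment is described by a standard probability space $(\Xi,\mathbb P)$ of flow histories, with a measurable, measure-preserving time shift $S_t$. The velocity is $v(x,t)=V(x,S_t\xi)$, where $V$ is measurable and the bounds above do not depend on $\xi\in\Xi$. We treat two classes.

**(A) Smooth quasiperiodic flows.** Here $\Xi=\mathbb T^k$ with Lebesgue measure, $S_t\xi=\xi+t\nu$, and $V=(\nabla\psi)^\perp$ with $\psi\in C^3(\bar D\times\mathbb T^k)$. This class contains drifting waves with periodic vacillation.

**(B) Spatially analytic stationary flows.** The shift is arbitrary. Near each point of $D\times\mathbb R$, the field $v$ has a continuous extension that is holomorphic in $x$, so the flow maps are analytic in $D$. This class allows chaotic or random vacillation.

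## III. MODELS

### A. Models defined by data

The EOF models of [4] are finite records interpolated in space and time. The one built from measured velocities need not be divergence-free. Theorem 2 is designed for such models and uses none of the global assumptions of Sec. II. It needs only a $C^2$ interpolant with Lipschitz second derivatives, which cubic splines provide.

### B. The kinematic model

In polar coordinates, the kinematic model of [4] is $v=(\nabla\Psi)^\perp$, with

$$
\Psi=\frac{\Psi_0}{2}\Big[1+\tanh Q\big(r+c_1\cos(3\theta+\omega t)+c_2\big)\Big]+\Big[c_3\sin^4\!\big(\gamma t+\tfrac{\pi}{4}\big)-c_4\Big]\,r\,h(r). \tag{1}
$$

Here $Q$ is a fitted polynomial, and $h$ is a product of two hyperbolic-tangent steps that decays exponentially outside the gap. We allow any nonconstant $Q$ and any parameters with $\Psi_0c_1\gamma\ne0$.

The model is analytic in $(x,t)$ for $r>0$, but it is not exactly tangent to the walls. We therefore fix any closed annulus $\mathcal A$ centred at the origin, with positive inner radius. We multiply $\Psi$ by a smooth radial cutoff that equals one near $\mathcal A$ and is supported in a larger annulus $D$. This gives a flow of class (A) with $\nu=(\omega,\gamma)$, and changes nothing along trajectories that stay in $\mathcal A$. In the frame drifting with the wave, the flow and the speed have period $\pi/|\gamma|$.

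At each time, the function $q$ obtained from (1) is analytic for $r>0$, is not identically zero, and tends to zero as $r\to\infty$. It is thus nonconstant, and its critical points have zero area.

### C. The transport model

Parcels obey $\dot x=v(x,t)$, with flow maps $\phi_s^t$. We take the observation time to be $0$ and put

$$
A_t=D\phi_0^t(x),\qquad \sigma_\tau=\|A_{-\tau}\|.
$$

Thus $\tau^{-1}\log\sigma_\tau$ is the backward finite-time Lyapunov exponent (FTLE). On $Z=D\times\Xi$, the flow $\Phi_t(x,\xi)=(\phi_0^tx,S_t\xi)$ preserves the product of area and $\mathbb P$. "Almost every" (a.e.) refers to this measure, and we regard $f$ as a function on $Z$.

By Oseledets' theorem [16], the exponent $\lambda(z)=\lim_{\tau\to\infty}\tau^{-1}\log\sigma_\tau\ge0$ exists for a.e. $z$. Where $\lambda>0$ there are two invariant directions, spanned by unit vectors $e^u$ and $e^s$, with

$$
|A_te^u|=e^{\lambda t+o(|t|)},\qquad |A_te^s|=e^{-\lambda t+o(|t|)}\qquad(t\to\pm\infty). \tag{2}
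$$

The vector $e^u$ is tangent to the unstable manifold of the trajectory, which is the attracting material curve through the parcel. Let $\mathbf n$ be the unit normal to this curve.

Call $z$ *regular* if these conclusions hold and $f$ is differentiable in $x$ at $\Phi_tz$ for a.e. $t$. By the theorems of Rademacher and Fubini, the regular points form an invariant set of full measure. Let $Z_+$ be the set of regular points with $\lambda>0$.

## IV. RESULTS AND DISCUSSION

The descriptor used in [4] is

$$
M_\tau(x)=M^{(b)}(x,0,\tau)=\int_{-\tau}^0 f(\phi_0^tx,t)\,dt .
$$

Suppose $f$ is differentiable along the trajectory at a.e. time. Dominated convergence then gives, for every $\tau>0$ and every vector $e$,

$$
\nabla M_\tau\cdot e=\int_{-\tau}^0\nabla f\cdot A_te\,dt,\qquad |\nabla M_\tau\cdot e|\le L\int_{-\tau}^0|A_te|\,dt. \tag{3}
$$

A large gradient therefore requires large stretching. The difficulty lies in the converse, because the integral may cancel.

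### A. Typical trajectories

Call $z$ *flat* if $\nabla f(\Phi_tz)=0$ for a.e. $t\in\mathbb R$. In that case $\nabla M_\tau=0$ for all $\tau$. For $z\in Z_+$ define

$$
g(z)=\left|\int_0^\infty\nabla f(\Phi_tz)\cdot A_te^s\,dt\right| .
$$

The integral converges by (2). Sums of this kind along stable manifolds are familiar from cohomological equations and Weierstrass-type graphs [17]. The density of a set $\mathcal T\subset(0,\infty)$ means $\lim_{\tau\to\infty}|\mathcal T\cap[0,\tau]|/\tau$.

**Theorem 1.** *For a flow of class (A) or (B), the following hold for almost every $z$.*

*(i) If $\lambda(z)>0$, then*

$$
\nabla M_\tau=\pm\,g(\Phi_{-\tau}z)\,\sigma_\tau\,\mathbf n+R_\tau,\qquad \sup_{\tau>0}|R_\tau|<\infty. \tag{4}
$$

*(ii) If $\lambda(z)>0$ and $z$ is not flat, then $\mathcal T=\{\tau:g(\Phi_{-\tau}z)>1/\tau\}$ has positive density. The density is one if $v$ is analytic in $(x,t)$ near the trajectory. As $\tau\to\infty$ in $\mathcal T$, we have $|\nabla M_\tau|=e^{\lambda\tau+o(\tau)}$, and the angle between the contour of $M_\tau$ and the attracting material curve is at most $e^{-\lambda\tau+o(\tau)}$.*

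*(iii) If $z$ is not flat, then*

$$
\lim_{\tau\to\infty}\frac1\tau\log\Big(1+\max_{s\le\tau}|\nabla M_s|\Big)=\lambda(z). \tag{5}
$$

*(iv) In class (B), flatness implies $\lambda(z)=0$. Hence (5) holds almost everywhere with no further condition.*

The proof rests on the following rigidity statement.

**Lemma.** *Let $\Lambda\subset Z_+$ be measurable and invariant. If $\nabla f\cdot e^s=0$ a.e. on $\Lambda$, then $\nabla f=0$ a.e. on $\Lambda$.*

*Proof.* Let $\ell(z)$ be the length (one-dimensional Hausdorff measure) of the isotach through $z=(x,\xi)$. For each $\xi$, the coarea formula [18] shows that the levels with infinite length form a null set. It also shows that $\nabla f=0$ a.e. on the preimage of that set. So $\ell<\infty$ a.e. on $\{\nabla f\ne0\}$.

Suppose the lemma fails. Then for some constant $\ell_0$ the set

$$
E=\{z\in\Lambda:\ \nabla f(z)\neq0,\ \ell(z)\le \ell_0\}
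$$

has positive measure. We claim that through a.e. $z\in E$ there passes an embedded $C^1$ arc $\Gamma\subset D$ with two properties:

- **(a)** For every $t$, the function $f(\cdot,t)$ is constant on $\phi_0^t\Gamma$.
- **(b)** On a subset of $\Gamma$ of positive length, the points lie in $Z_+$ and the tangent is $\pm e^s$.

The claim gives a contradiction. By (b), (2) and Fatou's lemma, the length of $\phi_0^{-j}\Gamma$ tends to infinity as $j\to\infty$. By (a), that length is at most $\ell(\Phi_{-j}z)$. By Poincaré recurrence, for a.e. $z\in E$ we have $\ell(\Phi_{-j}z)\le\ell_0$ for infinitely many integers $j>0$.

To prove the claim, let $\Lambda'$ be the set of $z\in\Lambda$ such that $\nabla f\cdot e^s=0$ at $\Phi_tz$ for a.e. $t$. By Fubini's theorem, $\Lambda'$ has full measure in $\Lambda$.

*Class (A).* Extend $\psi$ to a $C^3$ function supported, in $x$, inside a large square, and identify opposite sides. Then $\Phi_1$ is a $C^2$ volume-preserving diffeomorphism of a torus. On $Z_+$ its exponents are $\lambda,0,\dots,0,-\lambda$.

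We use two results of Pesin theory for such diffeomorphisms [19,20].

1. Almost every point with exactly one negative exponent lies inside a $C^1$ arc $\Gamma$, its local stable manifold. The points of $\Gamma$ approach one another exponentially in forward time, and its tangent vectors contract exponentially.
2. A given set of zero volume meets $\Gamma$ in a set of zero length, for almost every such point. This is the absolute continuity property.

Since $S_t$ is an isometry, $\xi$ is constant on $\Gamma$. After shortening the arc we may assume $\Gamma\subset D$. At each of its points that lies in $Z_+$, the tangent is $\pm e^s$.

Next we apply Hopf's argument. Choose continuous functions converging to $1_\Lambda$ in $L^1$. Their forward Birkhoff averages are constant along $\Gamma$. Along a subsequence, these averages converge to $1_\Lambda$ outside a null set. By absolute continuity, for a.e. $z\in\Lambda$, almost every point of $\Gamma$ therefore lies in $\Lambda$, and indeed in $\Lambda'$. This gives (b).

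By Fubini's theorem, for a.e. $t$ the Lipschitz function $f(\phi_0^t\,\cdot\,,t)$ has zero derivative a.e. along $\Gamma$. It is thus constant on $\Gamma$. Continuity extends this to all $t$, which gives (a).

*Class (B).* Fix $\xi$ such that the slice of $E\cap\Lambda'$ over $\xi$ has positive area. The functions

$$
q_t(x)=q(\phi_0^tx,t)
$$

are analytic in $D$. On the slice, $\nabla q_t\cdot e^s=0$ for a.e. $t$, and hence for all $t$ by continuity. So $\nabla q_t\wedge\nabla q_0$ vanishes on a set of positive area, and therefore throughout $D$.

At points of $E$ we have $f>0$, since a zero of $f$ is a minimum. Hence $\nabla q_0\ne0$ there. Take $\Gamma$ to be a short arc of the isotach through such a point. Every $q_t$ is constant on $\Gamma$, which is (a).

Now use $q_0$ as a local coordinate. Fubini's theorem shows that, for a.e. point of the slice, $\Gamma$ meets the slice in positive length. At those points $\nabla q_0\cdot e^s=0$, so the tangent is $\pm e^s$. This is (b). ∎

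*Proof of Theorem 1.* **(i)** For $z\in Z_+$ put

$$
H(t)=\int_t^\infty\nabla f(\Phi_{t'}z)\cdot A_{t'}e^s\,dt'.
$$

Invariance of the stable direction gives $|H(t)|=g(\Phi_tz)\,|A_te^s|$. By (2) and (3),

$$
\nabla M_\tau\cdot e^s=H(-\tau)-H(0),\qquad \nabla M_\tau\cdot e^u=O(1),
$$

where the constants depend on $z$ but not on $\tau$.

Orient $\mathbf n$ so that $\kappa=\mathbf n\cdot e^s>0$. Then $\mathbf n=\kappa^{-1}\big(e^s-(e^s\cdot e^u)e^u\big)$, and so

$$
\nabla M_\tau=\kappa^{-1}H(-\tau)\,\mathbf n+O(1),\qquad
\sigma_\tau=\kappa^{-1}|A_{-\tau}e^s|+O(|A_{-\tau}e^u|).
$$

Since $|H(-\tau)|\le e^{\lambda\tau+o(\tau)}$, we have $g(\Phi_{-\tau}z)\le e^{o(\tau)}$. The product $g(\Phi_{-\tau}z)|A_{-\tau}e^u|$ is therefore bounded, and (4) follows.

**(ii)** For $\varepsilon\ge0$, let $d_\varepsilon(z)$ be the density of $\{\tau:g(\Phi_{-\tau}z)>\varepsilon\}$. By Birkhoff's theorem, it exists a.e. on $Z_+$ and equals the conditional expectation of $1_{\{g>\varepsilon\}}$ given the invariant sets. Monotone convergence gives $d_{1/j}\uparrow d_0$ a.e., so $\mathcal T$ has density $d_0$.

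Let $\Lambda=\{z\in Z_+:d_0=0\}$. This set is invariant, and $g=0$ a.e. on it. For a.e. $z\in\Lambda$, the continuous function $H$ then vanishes at a.e. time, and hence identically. Differentiating $H$ shows that $\nabla f\cdot e^s=0$ a.e. on $\Lambda$. By the Lemma, a.e. point of $\Lambda$ is flat. Thus $d_0>0$ at a.e. nonflat point of $Z_+$.

For $\tau\in\mathcal T$, Eq. (4) gives $|\nabla M_\tau|\ge\sigma_\tau/\tau-O(1)$. Together with (3), this gives the growth rate. The sine of the angle in question is $|\nabla M_\tau\cdot e^u|/|\nabla M_\tau|$, and its numerator is bounded. This gives the angle estimate.

Suppose now that $v$ is analytic in $(x,t)$ near the trajectory. The function $u(t)=\nabla q\cdot A_te^s$ is analytic on $\mathbb R$, and $u=-2fH'$ a.e.

If $u\equiv0$, then $H'=0$ a.e., because $\nabla f=0$ wherever $f$ vanishes and is differentiable. Since $H(t)\to0$ as $t\to\infty$, this forces $H\equiv0$, contrary to $d_0>0$.

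So $u$ has isolated zeros, and $H'\neq0$ a.e. The derivative of a locally absolutely continuous function vanishes a.e. on its zero set. The zero set of $H$ is therefore null, and $d_0=1$.

**(iii)** The upper bound follows from (3), and this settles the case $\lambda=0$. Let $\lambda>0$ and $0<\eta<1$. A set of positive density meets $[(1-\eta)\tau,\tau]$ for all large $\tau$. By (ii), the lower limit in (5) is at least $(1-\eta)\lambda$. Now let $\eta\to0$.

**(iv)** Suppose that the flat points have positive area for some $\xi$. Each analytic function $q_t$ then has zero gradient on a set of positive area. Hence $|v(x,t)|$ depends only on $t$.

At a time when $v\ne0$, write $v=(\nabla\psi)^\perp$ near the outer wall. The function $\psi$ is constant on the wall. Differentiating $|\nabla\psi|^2=\text{const}$ gives $D^2\psi\,\nabla\psi=0$, so the gradient lines of $\psi$ are the straight normals to the wall. Near the wall, $v$ is thus a multiple of $(\nabla\rho)^\perp$, where $\rho$ is the distance to the wall.

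By analyticity, either $v\equiv0$, or all the fields $v(\cdot,t)$ are multiples of a single unit vector field $v_*$ on $D$. In the second case $A_tv_*(x)=v_*(\phi_0^tx)$ has length one for all $t$. By (2), this is impossible if $\lambda>0$. ∎

**Corollary.** *Consider the kinematic model (1), with any values of $c_3$ and $c_4$. For a.e. $x$ whose trajectory stays in $\mathcal A$,*

$$
\tau^{-1}\log\big(1+|\nabla M_\tau(x)|\big)\longrightarrow\lambda(x)
$$

*as $\tau\to\infty$ through a set of density one. If $\lambda(x)>0$, the contour of $M_\tau$ aligns exponentially with the attracting material curve along the same set.*

*Proof.* A flat point is a critical point of $q(\cdot,0)$, and by Sec. III B these have zero area in $\mathcal A$. Theorem 1(ii) when $\lambda>0$, and (3) when $\lambda=0$, give the statement for a.e. pair of phases $\xi$. Any change of the two phases is produced by a rotation and a time shift. Both operations preserve area and the stated conclusions, so the result holds for every $\xi$. ∎

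Theorem 1 has three further consequences.

*Comparison with dye.* Suppose a nondiffusive dye is released at time $-\tau$ with a profile $c_0$ satisfying $|\nabla c_0|\le1$. At time $0$ its concentration is $c=c_0\circ\phi_0^{-\tau}$, so on $Z_+$

$$
|\nabla c\cdot e^u|\le|A_{-\tau}e^u|=e^{-\lambda\tau+o(\tau)}.
$$

At a visible edge, where $|\nabla c|$ exceeds a fixed threshold, the dye contour is therefore aligned with $e^u$. This is the known asymptotic directionality of chaotic mixing [21]. By Theorem 1(ii), for $\tau\in\mathcal T$ the descriptor contour is parallel to the dye edge up to an angle $e^{-\lambda\tau+o(\tau)}$. This is a quantitative form, within the model, of the agreement reported in [4].

*Pictures at a single integration time.* Take a flow of class (B) that is analytic in $(x,t)$. Then $d_0=1$, and hence $g>0$, a.e. on $Z_+$. The distribution of $g\circ\Phi_{-\tau}$ does not depend on $\tau$. By (4), the ratio $|\nabla M_\tau|/\sigma_\tau$ converges in distribution on $Z_+$ to $g$. So $\tau^{-1}\log|\nabla M_\tau|$ equals the FTLE up to an error of order $1/\tau$ in probability.

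*Other integrands and observers.* In class (A), apart from the density-one statement, the proofs of (i)–(iii) use only that $f$ is continuous and uniformly Lipschitz in $x$. They apply to any such integrand, including the speed seen by a uniformly rotating observer. The observer affects $g$ and the set of flat points, but not $\lambda$, $\sigma_\tau$ or $\mathbf n$.

### B. Finite records

We now consider one trajectory over a finite time. Neither incompressibility nor stationarity is assumed. Along the trajectory define

$$
w_0=\nabla f,\qquad w_{j+1}=\dot w_j+(Dv)^{\mathsf T}w_j\quad(j=0,1),\qquad J=w_0\wedge w_1 .
$$

One checks that $w_1=\nabla(\partial_tf+v\cdot\nabla f)$, so $J$ can be computed locally from the data. It is the observability determinant of control theory [22], with the speed as output.

**Theorem 2.** *Let $0<\delta\le\tau$. Suppose that, near the trajectory for $-\tau-\delta\le t\le0$, the field $v$ is $C^2$ in $(x,t)$ with Lipschitz second derivatives and $\|Dv\|\le L$. Suppose that $v\neq0$ on the trajectory for a.e. $t$, and for all $t$ in the window $|t+\tau|\le\delta$. Let $K$ bound $|w_2|$ in this window, and evaluate $w_0$, $w_1$ and $J\neq 0$ at $t=-\tau$. Then*

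$$
Y=\max_{s\in\{\tau-\delta,\ \tau,\ \tau+\delta\}}|\nabla M_s|
$$

*satisfies*

$$
\delta^2\left(\frac{|J|}{4|w_0|+\delta|w_1|}-\frac{\delta Ke^{L\delta}}{6}\right)\sigma_\tau\ \le\ Y\ \le\ L\int_0^{\tau+\delta}\sigma_s\,ds. \tag{6}
$$

*Proof.* The upper bound follows from (3). For the lower bound put $y(s)=\nabla M_s$. Since $\dot A_t=Dv\,A_t$, we have in the window

$$
y'=A_{-s}^{\mathsf T}w_0,\qquad y''=-A_{-s}^{\mathsf T}w_1,\qquad y'''=A_{-s}^{\mathsf T}w_2,
$$

the last for a.e. $s$. In particular $|y'''|\le B$, where $B=Ke^{L\delta}\sigma_\tau$.

Every vector $\eta$ satisfies $J\eta=(w_1\cdot\eta)w_0^\perp-(w_0\cdot\eta)w_1^\perp$. Take $\eta=A_{-\tau}e$, with $e$ a unit vector of maximal stretching. This gives

$$
|J|\sigma_\tau\le|w_1|\,|y'(\tau)|+|w_0|\,|y''(\tau)|.
$$

Taylor's formula for centred differences gives

$$
|y'(\tau)|\le \frac Y\delta+\frac{\delta^2B}6,\qquad |y''(\tau)|\le\frac{4Y}{\delta^2}+\frac{\delta B}3 .
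$$

Therefore $|J|\sigma_\tau\le\big(4|w_0|+\delta|w_1|\big)\big(Y/\delta^2+\delta B/6\big)$, which rearranges to (6). ∎

The coefficient on the left of (6) is positive for small $\delta$. Apart from $L$, it depends only on the data near the departure point of the parcel, however long the intervening trajectory is. If the stretching is sustained, meaning $\int_0^{\tau+\delta}\sigma_s\,ds\le\Theta\sigma_\tau$ for a constant $\Theta$, then (6) bounds $Y/\sigma_\tau$ above and below by explicit constants.

Because (6) is pointwise, it also applies on curves of zero area. Consider an aperiodic, uniformly hyperbolic trajectory along which $|v|$ and $|J|$ stay away from zero, with uniform bounds on the derivatives of $v$. A parcel on its unstable manifold approaches it in backward time, so one $\delta$ works for all large $\tau$. If the parcel meets stagnation points only at a null set of times, $Y$ grows exponentially. By (3), the derivative along the manifold stays bounded.

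### C. The ridge on an unstable manifold

Suppose that the flow and the speed have period $T$ in a uniformly rotating frame, as in the kinematic model. We work in that frame, while $f$ remains the speed relative to the tank. Let $p(t)$ be a $T$-periodic hyperbolic trajectory in $D$, with multipliers $\mu>1$ and $1/\mu$. Longer periods and negative multipliers are covered by replacing $T$ with a multiple.

Hartman's theorem [23] states that a $C^2$ planar diffeomorphism is $C^1$-conjugate to its linear part near a saddle. For the period map $P=\phi_0^T$ this gives a $C^1$ chart $\chi$ with

$$
P\chi(a,b)=\chi(\mu a,b/\mu). \tag{7}
$$

Rescale the chart so that it is defined on $(-1,1)^2$. Every linear orbit with $|ab|<1/\mu$ visits this square in one block of consecutive iterates. So (7) extends $\chi$ to a local diffeomorphism on $\{|ab|<1/\mu\}$.

The curve $\chi(\cdot,0)$ is the unstable manifold, and $\chi(0,\cdot)$ is the stable manifold. Put $y_b(t)=\phi_0^t\chi(0,b)$ and

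$$
\Pi_s(b)=\int_{-s}^\infty\big[f(y_b(t),t)-f(p(t),t)\big]\,dt,\qquad 0\le s\le T .
$$

**Theorem 3.** *(i) As the integer $N\to\infty$, uniformly for bounded $a,b$ and for $s\in[0,T]$,*

$$
M_{NT+s}\big(\chi(a,\mu^{-N}b)\big)-M_{NT+s}\big(\chi(a,0)\big)=\Pi_s(b)+O(\mu^{-N/2}). \tag{8}
$$

*Along any compact arc of the unstable manifold, $M_\tau$ is Lipschitz uniformly in $\tau$.*

*(ii) The profiles $\Pi_s$ all vanish identically if and only if, at every time, the speed is constant along the stable manifold.*

*(iii) Suppose that $p$ has a transverse homoclinic point. Suppose also that, in a tube around $p$, the field $v$ is analytic in $(x,t)$ and $\nabla q\not\equiv0$. Then $\Pi_s\not\equiv0$ for all but finitely many $s$.*

*Proof.* **(i)** Let $F(a,b)$ and $F_s(a,b)$ be the integrals of $f$ along the trajectory through $\chi(a,b)$, over $[0,T]$ and $[-s,0]$ respectively. Both are locally Lipschitz, uniformly in $s$. Periodicity and (7) give

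$$
M_{NT+s}\big(\chi(a,\mu^{-N}b)\big)=F_s(\mu^{-N}a,b)+\sum_{j=0}^{N-1}F(\mu^{j-N}a,\mu^{-j}b), \tag{9}
$$

$$
\Pi_s(b)=F_s(0,b)-F_s(0,0)+\sum_{j=0}^{\infty}\big[F(0,\mu^{-j}b)-F(0,0)\big]. \tag{10}
$$

Setting $b=0$ in (9) and summing a geometric series proves the Lipschitz statement.

Now subtract from (9) its value at $b=0$, and compare the result with (10). The $j$th terms differ by

$$
F(\mu^{j-N}a,\mu^{-j}b)-F(\mu^{j-N}a,0)-F(0,\mu^{-j}b)+F(0,0).
$$

For large $N$, the rectangles with these corners lie in a fixed compact subset of $\{|ab|<1/\mu\}$. Applying the Lipschitz bound in either variable shows that this difference is $O(\min\{\mu^{j-N},\mu^{-j}\})$. The sum over $j$ is $O(\mu^{-N/2})$. The terms in $F_s$ and the tail of (10) contribute $O(\mu^{-N})$.

**(ii)** If the speed is constant along the stable manifold at every time, the integrand of $\Pi_s$ vanishes. Conversely,

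$$
\partial_s\Pi_s(b)=f(y_b(-s),-s)-f(p(-s),-s). \tag{11}
$$

If all the profiles vanish, (11) shows that the speed is constant along the stable manifold during one period. By periodicity this holds at all times.

**(iii)** By analyticity, there is $t_1\in(-T,0)$ such that $q(\cdot,t_1)$ is not constant near $p(t_1)$. By the inclination lemma [24], the stable manifold at time $t_1$ contains infinitely many disjoint arcs that converge in $C^1$ to the local stable manifold. Each short segment crossing the latter transversally therefore meets the stable manifold in a convergent sequence of distinct points.

Suppose $q(\cdot,t_1)$ were equal to $q(p(t_1),t_1)$ at all points of the stable manifold near $p(t_1)$. By analyticity it would take that value on each such segment, and hence on an open set. This is a contradiction.

We can thus choose $b$ such that $y_b(t)$ stays in the tube for $-T\le t\le0$ and $q(y_b(t_1),t_1)\ne q(p(t_1),t_1)$. The analytic function $q(y_b(t),t)-q(p(t),t)$ has finitely many zeros in $[-T,0]$. So does the right side of (11). By Rolle's theorem, $s\mapsto\Pi_s(b)$ has finitely many zeros. ∎

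When $\Pi_s\not\equiv0$, Eq. (8) describes a front whose profile, in the chart, is the same along the whole unstable manifold. The descriptor changes by a fixed amount across a layer of width $O(\mu^{-N})$. Within that distance of every point of a compact arc, $|\nabla M_\tau|$ therefore reaches at least a constant times $\mu^N$.

The width is of order $e^{-\lambda_p\tau}$, where $\lambda_p=T^{-1}\log\mu$. The time needed to reach a given sharpness is thus inversely proportional to $\lambda_p$. This quantifies the remark in [4] that the different integration times needed for the three models reflect different strengths of attraction.

For the kinematic model of Sec. III B, the assumptions on $v$ in (iii) hold throughout $\mathcal A$. Every periodic saddle in $\mathcal A$ with a homoclinic tangle therefore produces such a ridge.

### D. Limits of the method

*An unstable manifold can be invisible.* Take

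$$
\psi=\big|x-(\cos\tfrac t2,\sin\tfrac t2)\big|,
$$

whose speed is identically one. In the frame rotating at rate $1/2$, the flow is steady with streamfunction $|x-(1,0)|-|x|^2/4$. This function has a critical point at $(2,0)$, with value $0$ and Hessian $\operatorname{diag}(-\tfrac12,\tfrac12)$.

The separatrices lie in the zero level set, which is compact and avoids the singular point $(1,0)$. Smoothing near that point and cutting off far away gives a flow of class (A). In it, $M_\tau\equiv\tau$ on a neighbourhood of the separatrices. So the degenerate case in Theorem 3(ii) does occur.

*Particular integration times can fail.* Let $\zeta(t)$ be smooth on $[0,1]$, positive on $(0,\tfrac12)$, and vanishing to infinite order at $0$, $\tfrac12$ and $1$. Assume also that $\zeta(1-t)=-\zeta(t)$ and $\int_0^1|\zeta|\,dt=1$. The shear

$$
v=\big(2\zeta+|\zeta|\sin x_2,\ 0\big)
$$

has speed $2|\zeta|+\zeta\sin x_2$. In unit time, every parcel travels a path of length $2$ and is displaced by $\sin x_2$.

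Alternate this shear with the one obtained by exchanging the axes. The resulting planar flow has period $2$. Its period map fixes the origin, with the hyperbolic derivative $\begin{pmatrix}1&1\\1&2\end{pmatrix}$. Yet $M_{2N}\equiv4N$ for every $N$. For smooth flows, therefore, no lower bound on $|\nabla M_\tau|/\sigma_\tau$ can hold at every $\tau$.

## V. CONCLUSIONS

The agreement between descriptor ridges and dye filaments reported in [4] follows from a general property of planar incompressible flows. On almost every chaotic trajectory, the descriptor gradient equals the normal to the attracting material curve, times the stretching factor, times a scalar set by the departure point, up to a bounded remainder. That scalar vanishes along an entire typical trajectory only if the gradient of the speed does. This exception has zero measure among chaotic trajectories in analytic container flows and in the kinematic model. Theorems 2 and 3 extend the conclusion to finite aperiodic records and to individual unstable manifolds, under explicit conditions.

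These results concern two-dimensional advection without diffusion, and they do not assess how accurately a fitted model represents the three-dimensional experiment. They also do not prove that the kinematic model has a chaotic region of positive area, or a homoclinic tangle, at the fitted parameters. They show that the descriptor detects these structures when they are present. Since class (B) allows any stationary time dependence, Theorem 1 also covers spatially analytic models of the irregular annulus regimes that [4] proposes for further study.
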